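\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aut}{\mathtt{Aut}}
\newcommand{\Der}{\mathtt{Der}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dilations of metric Lie groups]{Dilations of metric Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Donne and Nicolussi Golo determined which one-parameter groups of automorphisms of a Lie group act by dilations for some left-invariant distance, and they showed that such a distance always induces the manifold topology. We give a short, self-contained proof of both results.

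First, we obtain the continuity of the distance from the inverse function theorem, with no prior information on the spectrum. Second, we derive all the spectral restrictions from one estimate along one-parameter subgroups. Third, we produce the distance by a closed formula, as a supremum of rescaled truncated Riemannian distances.

Finally, we recover by the same method their two theorems on a single dilating automorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Normed spaces, Carnot groups and the homogeneous groups of harmonic analysis \cite{FS} all carry left-invariant distances that are rescaled by a one-parameter group of automorphisms. In these examples the automorphisms are diagonal in suitable coordinates. Non-diagonal ones arise on the boundaries of negatively curved homogeneous manifolds, see \cite{Xie}. The general situation was described by Le Donne and Nicolussi Golo in \cite{LN}. The four theorems stated below are theirs; the purpose of this note is to prove them more simply.

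\medskip

Let $G$ be a Lie group, possibly disconnected, with Lie algebra $\g$. We call $\delta\in\Aut(G)$ a \emph{dilation of factor $\lambda$} for a distance $d$ if $d(\delta x,\delta y)=\lambda d(x,y)$ for all $x,y\in G$. Given a derivation $A\in\Der(\g)$, put $\lambda^A:=e^{(\log\lambda)A}$. A left-invariant distance is \emph{$A$-homogeneous} if there is a continuous multiplicative one-parameter group $(\delta_\lambda)_{\lambda>0}$ in $\Aut(G)$ such that $(\delta_\lambda)_*=\lambda^A$ and $\delta_\lambda$ is a dilation of factor $\lambda$ for every $\lambda>0$. A left-invariant distance is \emph{admissible} if its topology is that of the manifold $G$.

No regularity is asked of an $A$-homogeneous distance. The first theorem, proven in Section~\ref{sec:topology}, says that it comes for free.

\begin{theorem}\label{thm:A}
If $d$ is an $A$-homogeneous distance on a Lie group $G$, then $d$ is admissible and $G$ is connected.
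\end{theorem}

For $t\in\R$, let $V_t\subset\g$ be the real part of the sum of the generalized eigenspaces of $A$ whose eigenvalues have real part $t$. The main result is the following characterization, proven in Section~\ref{sec:existence}.

\begin{theorem}\label{thm:B}
For a Lie group $G$ and $A\in\Der(\g)$, these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{B1} $G$ carries an $A$-homogeneous distance;
\item\label{B2} $G$ is connected and simply connected, $V_t=\{0\}$ for $t<1$, and $A|_{V_1}$ is diagonalizable over $\C$.
\end{enumerate}
When they hold, $G$ is nilpotent.
\end{theorem}

Our starting point is that the conditions on $A$ in \ref{B2} amount to one inequality: for some constant $C$,
\begin{equation}\label{eq:key}
\|\lambda^A\|\le C\lambda\qquad\forall\lambda\in(0,1].
\end{equation}
We work with \eqref{eq:key} in both directions, and never with the individual layers $V_t$.

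The implication from \ref{B2} to \ref{B1} is due to Hebisch and Sikora \cite{HS} when $A$ is diagonalizable over $\R$. In \cite[\S6]{LN} their method is extended to the general case: a unit ball is built by induction on the layers, using adapted norms, the Baker--Campbell--Hausdorff formula, and a separate analysis of the logarithmic terms on $V_2$. Here we take any left-invariant Riemannian distance $\rho$ and set
\begin{equation}\label{eq:formula}
d(x,y):=\sup_{\lambda>0}\frac{\min\{1,\rho(\delta_\lambda x,\delta_\lambda y)\}}{\lambda}.
\end{equation}
Homogeneity and the triangle inequality are built into the formula. Only finiteness has to be checked: the truncation takes care of $\lambda\ge1$, and \eqref{eq:key} takes care of $\lambda\le1$.

Formula \eqref{eq:formula} has several antecedents. Hamenst\"adt \cite{Ham} defines distances through the scale at which a Riemannian distance reaches a fixed threshold. Weighted suprema along orbits are a familiar way to make a distance self-similar, see for instance \cite{Art}. A supremum of this kind, without truncation, appears in \cite[\S7.2]{LN}, where it is applied to a distance that already has a dilation. The truncation is what allows us to start from a Riemannian distance.

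The implication from \ref{B1} to \ref{B2} depends on Theorem~\ref{thm:A}, which for diagonal dilations is discussed in \cite{Primer,LR}. The proof in \cite{LN} first excludes eigenvalues with non-positive real part in five cases. It then applies the inverse function theorem to a product of dilation orbits. We keep this last idea, but we take the orbits close to the identity, which makes the case analysis unnecessary. The conditions on $V_t$ are obtained in \cite{LN} from quotient distances, Hausdorff dimension and a planar counterexample. We replace all three by Proposition~\ref{prop:bound}, which gives \eqref{eq:key} directly.

\medskip

The same arguments apply to a single automorphism. The next two theorems are proven in Section~\ref{sec:single}.

\begin{theorem}\label{thm:C}
Let $d$ be an admissible distance on $G$, and let $\delta\in\Aut(G)$ be a dilation of factor $\lambda\ne1$ for $d$. Then there are $A\in\Der(\g)$ with spectrum in $[1,\infty)$ and an $A$-homogeneous distance $d'$ for which $\delta$ is a dilation of factor $\lambda$. Every such $d'$ is biLipschitz equivalent to $d$.
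\end{theorem}

\begin{theorem}\label{thm:D}
For $\delta\in\Aut(G)$ and $\lambda\in(0,\infty)\setminus\{1\}$, these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{D1} $\delta$ is a dilation of factor $\lambda$ for some admissible distance;
\item\label{D2} $G$ is connected and simply connected, every eigenvalue $\alpha$ of $\delta_*$ satisfies $|\alpha|\le\lambda$ if $\lambda<1$ and $|\alpha|\ge\lambda$ if $\lambda>1$, and the complex Jordan blocks of $\delta_*$ with $|\alpha|=\lambda$ have size one.
\end{enumerate}
\end{theorem}

The two remaining theorems in the introduction of \cite{LN} are applications to abstract metric spaces and their tangents, and we do not revisit them. Our proofs use only the Jordan normal form, the inverse function theorem, Banach's fixed point theorem and basic facts on Lie groups and Riemannian metrics.

\subsection*{Structure of the paper}
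Section~\ref{sec:prelim} fixes the notation and records two elementary lemmas. Sections~\ref{sec:topology} and~\ref{sec:existence} contain the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:single}, on which the previous ones do not depend, deals with Theorems~\ref{thm:C} and~\ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The identity element is $e_G$ and its connected component is $G^\circ$. Unless the distance is named, topological terms refer to the manifold topology. For a left-invariant distance $d$ we write $N(x):=d(e_G,x)$. Thus $N$ vanishes only at $e_G$, and
\[
N(x^{-1})=N(x),\qquad N(xy)\le N(x)+N(y).
\]
If $\delta$ is a dilation of factor $\lambda$, then $N(\delta x)=\lambda N(x)$. In particular,
\begin{equation}\label{eq:fixed}
\text{a dilation of factor $\lambda\neq1$ has $e_G$ as its only fixed point.}
\end{equation}

We fix any scalar product on $\g$, with norm $|\cdot|$ and operator norm $\|\cdot\|$. It defines a left-invariant Riemannian metric on $G$, and hence a distance $\rho$ on each connected component. Being a homogeneous Riemannian manifold, each component is complete, and its closed $\rho$-balls are compact. If $\delta\in\Aut(G)$, then $\delta(xy)=\delta(x)\delta(y)$ shows that the differential of $\delta$ has norm $\|\delta_*\|$ at every point. Hence, for $x$ and $y$ in the same component,
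\begin{equation}\label{eq:lip}
\rho(\delta x,\delta y)\le\|\delta_*\|\,\rho(x,y).
\end{equation}

\subsection{Growth of linear maps}

\begin{lemma}\label{lem:jordan}
Let $A$ and $\phi$ be linear maps of $\g$, with $\phi$ invertible.
\begin{enumerate}[label=(\alph*)]
\item\label{Ja} The bound \eqref{eq:key} holds for some $C$ if and only if $V_t=\{0\}$ for $t<1$ and $A|_{V_1}$ is diagonalizable over $\C$.
\item\label{Jb} Given $\lambda>0$, we have $\sup_{n\ge0}\lambda^{-n}\|\phi^n\|<\infty$ if and only if the eigenvalues $\alpha$ of $\phi$ satisfy $|\alpha|\le\lambda$ and the Jordan blocks with $|\alpha|=\lambda$ have size one.
\end{enumerate}
\end{lemma}
\begin{proof}
On a complex Jordan block of $A$ of size $k$ and eigenvalue $\alpha$, the entries of $\lambda^{-1}\lambda^A$ on and above the diagonal are $\lambda^{\alpha-1}(\log\lambda)^j/j!$, for $0\le j<k$. They are all bounded on $(0,1]$ exactly when $\Re\alpha>1$, or $\Re\alpha=1$ and $k=1$. This is \ref{Ja}. For \ref{Jb}, argue in the same way with the entries $\lambda^{-n}\binom nj\alpha^{n-j}$ of $\lambda^{-n}\phi^n$.
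\end{proof}

\subsection{Contracting automorphisms}
The next fact is a special case of a theorem of Siebert \cite{Sie}. We include a proof.

\begin{lemma}\label{lem:siebert}
If $G$ is connected and $\|\delta_*\|<1$ for some $\delta\in\Aut(G)$, then $G$ is simply connected and nilpotent.
\end{lemma}
\begin{proof}
By \eqref{eq:lip}, any loop is sent by a high power of $\delta$ into a contractible neighborhood of $e_G$. That power is a homeomorphism of $G$, so the loop is null-homotopic.

Choose $k$ with $\theta:=\|\delta_*^{-1}\|\,\|\delta_*\|^k<1$, and let $w$ be an iterated bracket of $v_1,\dots,v_k\in\g$. Then $\delta_*^nw$ is the same bracket of $\delta_*^nv_1,\dots,\delta_*^nv_k$. Therefore $|w|\le\|\delta_*^{-1}\|^n|\delta_*^nw|=O(\theta^n)$ as $n\to\infty$, and $w=0$.
\end{proof}

\section{The topology of homogeneous distances}\label{sec:topology}

We prove Theorem~\ref{thm:A} in three steps. The second one also yields \eqref{eq:key}.

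\subsection{First step: continuity}

\begin{proposition}\label{prop:cont}
Every $A$-homogeneous distance is continuous on $G\times G$.
\end{proposition}
\begin{proof}
If $Av=0$, then $\delta_2$ fixes $\exp(sv)$ for all $s\in\R$, so $v=0$ by \eqref{eq:fixed}. Hence $A$ is invertible.

Let $v_1,\dots,v_n$ be a basis of $\g$. For $s>0$ put $x_j:=\exp(sv_j)$ and consider the smooth curves
\[
c_j(\lambda):=x_j^{-1}\,\delta_\lambda(x_j)=\exp(-sv_j)\exp(s\lambda^Av_j),\qquad 0<\lambda<2.
\]
They satisfy $c_j(1)=e_G$ and $N(c_j(\lambda))\le3N(x_j)$. Denote by $T(w):\g\to\g$ the differential at $u=0$ of $u\mapsto\exp(-w)\exp(w+u)$. Then $T$ is continuous in $w$, and $T(0)=\Id$. By the chain rule,
\[
s^{-1}c_j'(1)=T(sv_j)Av_j\longrightarrow Av_j\qquad\text{as }s\to0.
\]
The vectors $Av_j$ form a basis, so we can fix $s>0$ for which the $c_j'(1)$ form a basis. These are the partial derivatives at $(1,\dots,1)$ of the map
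\[
F:(0,2)^n\to G,\qquad F(\lambda_1,\dots,\lambda_n):=c_1(\lambda_1)\cdots c_n(\lambda_n).
\]
By the inverse function theorem, the image $U$ of $F$ is a neighborhood of $e_G$. On $U$ we have $N\le M:=3\sum_jN(x_j)$. So, for every $\epsilon>0$, we have $N\le\epsilon M$ on the neighborhood $\delta_\epsilon U$ of $e_G$. Thus $N$ is continuous at $e_G$, and we conclude by
\[
|d(x,y)-d(x',y')|\le N(x^{-1}x')+N(y^{-1}y').\qedhere
\]
\end{proof}

\subsection{Second step: a bound on the differential of a dilation}

\begin{proposition}\label{prop:bound}
Let $d$ be a continuous left-invariant distance on $G$. There is $C>0$ such that $\|\delta_*\|\le C\lambda$ for every dilation $\delta\in\Aut(G)$ of factor $\lambda\le1$.
\end{proposition}
\begin{proof}
Choose $r>0$ such that $\exp w\ne e_G$ whenever $|w|=r$. By continuity and compactness, there are $m,\eta>0$ such that
\[
N(\exp w)\ge2m\quad\text{if }|w|=r,\qquad N(\exp u)\le m\quad\text{if }|u|\le\eta.
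\]
For $v\ne0$, write $\exp v=(\exp(v/k))^k$ with $k=\lceil|v|/\eta\rceil$. This gives
\[
N(\exp v)\le m(1+|v|/\eta).
\]
Now let $\delta$ be a dilation of factor $\lambda\le1$, and let $|\delta_*v|=r$. Then
\[
2m\le N(\exp\delta_*v)=\lambda N(\exp v)\le m+m\lambda|v|/\eta.
\]
Hence $\lambda|v|\ge\eta$, that is, $|\delta_*v|\le(r/\eta)\lambda|v|$. Every nonzero vector is a multiple of such a $v$, so $C=r/\eta$ works.
\end{proof}

\subsection{Third step: conclusion of the proof of Theorem~\ref{thm:A}}
By Propositions~\ref{prop:cont} and~\ref{prop:bound}, $d$ is continuous and \eqref{eq:key} holds.

Let $Y$ be a connected component of $G$. The orbits $\lambda\mapsto\delta_\lambda y$ are continuous, so every $\delta_\lambda$ preserves $Y$. For small $\lambda<1$, the map $\delta_\lambda$ is a strict contraction of the complete space $(Y,\rho)$, by \eqref{eq:key} and \eqref{eq:lip}. It therefore has a fixed point in $Y$, which is $e_G$ by \eqref{eq:fixed}. Thus $G$ is connected.

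Since $d$ is continuous, open $d$-balls are open. Conversely, fix $r>0$, and let $m>0$ be a lower bound for $N$ on the compact sphere $\{\rho(e_G,\cdot)=r\}$. Suppose that $\rho(e_G,x)\ge r$. By \eqref{eq:key} and \eqref{eq:lip}, $\delta_\lambda x\to e_G$ as $\lambda\to0$, so $\delta_\lambda x$ lies on that sphere for some $\lambda\le1$. Then $N(x)=N(\delta_\lambda x)/\lambda\ge m$. We have shown that $\{N<m\}\subset\{\rho(e_G,\cdot)<r\}$. By left-invariance, $d$ is admissible.\qed

\begin{remark}
If $G$ has countably many components, the continuity of $\lambda\mapsto\delta_\lambda$ need not be assumed. On $G^\circ$ it follows from $\delta_\lambda(\exp v)=\exp(\lambda^Av)$. Outside $G^\circ$ it was used only to find a small $\lambda$ with $\delta_\lambda Y=Y$. But two of the uncountably many $\delta_\mu Y$ coincide, so some $\delta_\lambda$ with $\lambda<1$ preserves $Y$, and so do its powers.
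\end{remark}

\section{Existence of homogeneous distances}\label{sec:existence}

This section proves the two implications of Theorem~\ref{thm:B}.

\subsection{Necessity}
Assume \ref{B1}. The group $G$ is connected by Theorem~\ref{thm:A}, and \eqref{eq:key} holds by Propositions~\ref{prop:cont} and~\ref{prop:bound}. Lemma~\ref{lem:jordan}\ref{Ja} gives the conditions on $A$. Lemma~\ref{lem:siebert}, applied to $\delta_\lambda$ with $\lambda$ small, shows that $G$ is simply connected and nilpotent.\qed

\subsection{Construction of the distance}
We verify \eqref{eq:formula} for an arbitrary group of automorphisms with prescribed factors. The proof is the same, and this form will serve again in Section~\ref{sec:single}.

\begin{proposition}\label{prop:sup}
Let $G$ be connected, and let $\Gamma$ be a subgroup of $\Aut(G)\times(0,\infty)$ that is not contained in $\Aut(G)\times\{1\}$. Suppose that $\|\delta_*\|\le C\lambda$ for all $(\delta,\lambda)\in\Gamma$ with $\lambda\le1$, where $C>0$. Then
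\[
d(x,y):=\sup_{(\delta,\lambda)\in\Gamma}\frac{\min\{1,\rho(\delta x,\delta y)\}}{\lambda}
\]
is an admissible distance, and $\delta$ is a dilation of factor $\lambda$ for every $(\delta,\lambda)\in\Gamma$.
\end{proposition}
\begin{proof}
Each term of the supremum is a left-invariant distance. The terms with $\lambda\ge1$ are at most $1$. Those with $\lambda\le1$ are at most $C\rho(x,y)$, by \eqref{eq:lip}. Considering also the term $(\Id,1)$, we get
\begin{equation}\label{eq:sandwich}
\min\{1,\rho\}\le d\le\max\{1,C\rho\}.
\end{equation}
So $d$ is finite, and it is a left-invariant distance. If $(\delta',\lambda')\in\Gamma$, then multiplication by $(\delta',\lambda')$ permutes $\Gamma$, whence
\[
d(\delta'x,\delta'y)=\lambda'\sup_{(\delta,\lambda)\in\Gamma}\frac{\min\{1,\rho(\delta\delta'x,\delta\delta'y)\}}{\lambda\lambda'}=\lambda'd(x,y).
\]

By the first inequality in \eqref{eq:sandwich}, $d$-convergence implies $\rho$-convergence. By the second, $N\le1$ on a neighborhood $U$ of $e_G$. Then $N\le\lambda$ on $\delta U$ for all $(\delta,\lambda)\in\Gamma$, and $\lambda$ can be taken arbitrarily small. So the converse holds too, and $d$ is admissible.
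\end{proof}

Now assume \ref{B2}. Since $G$ is connected and simply connected, the maps $\lambda^A$ integrate to a continuous one-parameter group of automorphisms $\delta_\lambda$. By Lemma~\ref{lem:jordan}\ref{Ja}, the bound \eqref{eq:key} holds. Proposition~\ref{prop:sup} with $\Gamma=\{(\delta_\lambda,\lambda):\lambda>0\}$ shows that \eqref{eq:formula} is an $A$-homogeneous distance. This completes the proof of Theorem~\ref{thm:B}.\qed

\section{Groups with a single dilation}\label{sec:single}

Theorems~\ref{thm:C} and~\ref{thm:D} are unchanged when $(\delta,\lambda)$ is replaced by $(\delta^{-1},\lambda^{-1})$. We thus assume $\lambda<1$ in this section.

\subsection{Proof of Theorem~\ref{thm:D}}
By Lemma~\ref{lem:jordan}\ref{Jb}, the conditions on $\delta_*$ in \ref{D2} mean that, for some $C$,
\begin{equation}\label{eq:powers}
\|\delta_*^n\|\le C\lambda^n\qquad\forall n\ge0.
\end{equation}
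Assume \ref{D1}. For every $x$ we have $N(\delta^nx)\to0$, so $\delta^nx\in G^\circ$ for large $n$, and hence $x\in G^\circ$. Proposition~\ref{prop:bound} gives \eqref{eq:powers}. Lemma~\ref{lem:siebert}, applied to a high power of $\delta$, shows that $G$ is simply connected. Conversely, under \ref{D2}, apply Proposition~\ref{prop:sup} to $\Gamma=\{(\delta^n,\lambda^n):n\in\Z\}$.\qed

\subsection{Proof of Theorem~\ref{thm:C}}
By Theorem~\ref{thm:D}, $G$ is connected and simply connected, and \eqref{eq:powers} holds. We may therefore identify $\Aut(G)$ with $\Aut(\g)$.

We first recall the real Jordan decomposition of $\delta_*$, as in \cite[\S7.1]{LN}. Let $E_\alpha$ be the generalized eigenspaces of $\delta_*$ in the complexification of $\g$. The bracket intertwines $\delta_*\otimes\delta_*$ with $\delta_*$, so $[E_\alpha,E_\beta]\subset E_{\alpha\beta}$. Let $K$ and $S$ act on $E_\alpha$ as the scalars $\alpha/|\alpha|$ and $\log|\alpha|$, respectively. Both commute with complex conjugation, so $K\in\Aut(\g)$ and $S\in\Der(\g)$. The automorphism $K^{-1}e^{-S}\delta_*$ is unipotent; let $D$ be its nilpotent logarithm. The expression $e^{tD}[v,w]-[e^{tD}v,e^{tD}w]$ is a polynomial in $t$ that vanishes on $\Z$. It is thus zero, and $D\in\Der(\g)$. Since $D$ preserves each $E_\alpha$, it commutes with $K$ and $S$. Hence the derivation $A:=(S+D)/\log\lambda$ has real spectrum and commutes with $K$, and
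\[
\delta_*=K\lambda^A,\qquad\sup_{k\in\Z}\|K^k\|<\infty.
\]

Given $\mu\in(0,1]$, write $\mu=\lambda^n\nu$ with $n\ge0$ an integer and $\nu\in(\lambda,1]$. By \eqref{eq:powers}, there is $C'$ independent of $\mu$ and of $k\in\Z$ such that
\[
\|K^k\mu^A\|=\|K^{k-n}\delta_*^n\nu^A\|\le C'\lambda^n\le(C'/\lambda)\,\mu.
\]
Taking $k=0$, Lemma~\ref{lem:jordan}\ref{Ja} shows that the spectrum of $A$ lies in $[1,\infty)$. Proposition~\ref{prop:sup} applies to $\Gamma=\{(K^k\mu^A,\mu):k\in\Z,\ \mu>0\}$, which contains $(\delta,\lambda)$, and yields the required distance.

Finally, let $d'$ be any distance as in the statement, and put $N':=d'(e_G,\cdot)$. It is admissible by Theorem~\ref{thm:A}, so $\{N\le r\}\subset\{N'\le1\}$ for some $r>0$. For $x\ne e_G$, choose $n\in\Z$ with $\lambda r<N(\delta^nx)\le r$. Then
\[
\frac{N'(x)}{N(x)}=\frac{N'(\delta^nx)}{N(\delta^nx)}\le\frac1{\lambda r}.
\]
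Exchanging $d$ and $d'$ gives the opposite bound.\qed

\end{document}
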